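\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\inv}{^{-1}}
\newcommand{\from}{\colon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathbf{End}}
\newcommand{\Reeb}{\mathbf{Reeb}}

\begin{document}
\title{A short proof that truncated smoothing of Reeb graphs is a flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

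\begin{abstract}
In this paper, we give a short proof of the theorem of Chambers, Munch, and Ophelders that truncated smoothing with any slope $m\in[0,1]$ is a categorical flow on Reeb graphs.
The geometric content is one observation: if a path leaves an interval of heights and we clamp its height to that interval, then in the smoothed graph it stands still until it returns.
It follows that two successive truncated smoothings and a single combined one are the same quotient of the same compact space.
No analysis of forks or tails is needed, and truncation is never commuted past smoothing.
The strong equivalence of the resulting metrics for $m\in[0,1)$ then reduces to comparing three points of the plane, and the constants obtained are optimal.
\end{abstract}

\section{Introduction}

The Reeb graph \cite{Reeb} of a real valued function records how the components of its level sets appear, merge, split, and vanish.
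It is a common summary of shapes and scalar fields, and several metrics are available for comparing two such summaries; see \cite{BCLM} for a survey.
Among them is the interleaving distance of de Silva, Munch, and Patel \cite{dSMP}, built from a family of smoothing functors $S_\e$.
These functors form a \emph{flow}, and every flow gives rise to a distance \cite{dSMS}.

Chambers, Munch, and Ophelders \cite{CMO} followed smoothing by a truncation $T^\tau$, which shortens the tails that smoothing has stretched.
Their main theorem says that $\e\mapsto T^{m\e}S_\e$ is again a flow for each $m\in[0,1]$.
They also showed that the resulting distances $d_I^m$ are strongly equivalent for $m<1$.
Truncated smoothing has since been used to realize paths of persistence diagrams \cite{ACM}, and the distances with $m<1$ have been shown to be quasi-universal \cite{BBF}.

The only proof of these two theorems that we know of is the original one.
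It introduces tailed and safe graphs, determines the structure of the forests that truncation removes from them, and uses this to show that smoothing and truncation commute on safe graphs \cite[Secs.~5 and 7]{CMO}.
A separate argument describes $T^\tau S_\e$ in terms of the thickening \cite[Sec.~4]{CMO}.
Four families of maps are then constructed and shown to be compatible, and the metrics are compared by two diagram chases \cite[Secs.~6--9]{CMO}.

In this paper, we replace the geometric part of that argument by two short lemmas on paths, and the categorical part by one formula for each structure map.
We use no result of \cite{CMO}.
Apart from point set topology, the proof of the flow theorem assumes only that the smoothing of a Reeb graph is a Reeb graph, which is needed to state it.
In particular, the law $S_\delta S_\e\cong S_{\delta+\e}$ for ordinary smoothing is not an input, and comes out as a special case.

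Several ingredients are borrowed.
Points of a smoothing are described by components of interlevel sets in \cite{dSMP} and \cite[Sec.~2]{BBF}, and the latter also phrases interleavings pointwise, as we will.
The untruncated case of Lemma~\ref{lem:paths} is essentially \cite[Lem.~4.22]{dSMP}, and our clamping map comes from a section of the projection studied there.
The statement of Proposition~\ref{prop:equivalent} is \cite[Cor.~4.4]{CMO}, and the maps used to build the flow and to convert interleavings are those of \cite{CMO}.
Indexing interleavings by an ordered monoid is standard \cite{BdSS,MN}.
What is new is that clamped paths stay inside the truncated smoothing, and that this fact alone yields both its description and its additivity.

\subparagraph{Outline}
Section~\ref{sec:overview} contains the definitions and statements.
All of the geometry is in Section~\ref{sec:equivalent}.
We construct the structure maps in Section~\ref{sec:maps}, and prove the two theorems in Sections~\ref{sec:flow} and~\ref{sec:metrics}.
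Section~\ref{sec:conclusion} discusses the scope of the argument.

\section{Overview of results}
\label{sec:overview}

\subsection{Background: Reeb graphs, smoothing, and flows}

A \emph{Reeb graph} $(G,f)$ is a finite multigraph $G$ with a continuous \emph{height} function $f\from G\to\R$ that is linear and nonconstant on each edge.
We allow $G$ to be disconnected or empty, and often omit $f$ from the notation.
The morphisms of the category $\Reeb$ are the continuous height preserving maps.

Throughout, $I\subseteq\R$ is a nonempty closed interval, possibly a point or unbounded, and $I^\e$ is the set of numbers at distance at most $\e$ from $I$.
Two points are \emph{joined over $I$} if there is a path between them whose heights all lie in $I$.
The set $f\inv(I)$ is a finite graph, so it has finitely many path components, each of them compact.

\begin{definition}[\cite{dSMP}]
For $\e\geq0$, give the \emph{thickening} $G\times[-\e,\e]$ the height function $(x,\lambda)\mapsto f(x)+\lambda$.
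The \emph{smoothing} $S_\e G$ is the Reeb graph obtained by collapsing each path component of each level set to a point, and $q$ denotes the quotient map.
A morphism $\phi$ induces the morphism $S_\e(\phi)\from q(x,\lambda)\mapsto q(\phi(x),\lambda)$.
\end{definition}

We use flows in the strong sense of \cite{CMO}, and include the coherence conditions of \cite{dSMS}.

\begin{definition}
\label{defn:flow}
A \emph{categorical flow} on a category $\CC$ is a functor $\Phi\from([0,\infty),\leq)\to\End(\CC)$, whose transition maps we denote by $\rho\from\Phi_\e\Rightarrow\Phi_{\e'}$, together with natural isomorphisms $u\from\Id\Rightarrow\Phi_0$ and $\mu\from\Phi_\delta\Phi_\e\Rightarrow\Phi_{\delta+\e}$ such that
\begin{enumerate}
\item[(F1)] the composites $\Phi_\e\Rightarrow\Phi_0\Phi_\e\Rightarrow\Phi_\e$ and $\Phi_\e\Rightarrow\Phi_\e\Phi_0\Rightarrow\Phi_\e$ formed from $u$ and $\mu$ are identities;
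\item[(F2)] the two composites $\Phi_\zeta\Phi_\delta\Phi_\e\Rightarrow\Phi_{\zeta+\delta+\e}$ formed from $\mu$ agree;
\item[(F3)] for $\delta\leq\delta'$ and $\e\leq\e'$, the composites $\Phi_\delta\Phi_\e\Rightarrow\Phi_{\delta'+\e'}$ through $\Phi_{\delta+\e}$ and through $\Phi_{\delta'}\Phi_{\e'}$ agree.
\end{enumerate}
An \emph{$\e$-interleaving} of objects $G$ and $H$ consists of morphisms $\phi\from G\to\Phi_\e H$ and $\psi\from H\to\Phi_\e G$ with
\begin{equation}
\label{eq:interleaving}
\mu\circ\Phi_\e(\psi)\circ\phi=\rho\circ u
\qquad\text{and}\qquad
\mu\circ\Phi_\e(\phi)\circ\psi=\rho\circ u
\end{equation}
as maps $G\to\Phi_{2\e}G$ and $H\to\Phi_{2\e}H$, respectively.
\end{definition}

\begin{theorem}[{\cite[Thm.~2.7]{dSMS}}]
\label{thm:pseudometric}
For any categorical flow, the infimum of those $\e$ for which two objects have an $\e$-interleaving is an extended pseudometric, called the interleaving distance of the flow.
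\end{theorem}

\subsection{Truncated smoothing}

An \emph{up-path} (resp.\ \emph{down-path}) of height $\tau$ from a point is a path starting there along which the height is nondecreasing (resp.\ nonincreasing) and changes by $\tau$ in total.

\begin{definition}[\cite{CMO}]
The \emph{truncation} $T^\tau G$ is the set of points of $G$ from which there is an up-path of height $\tau$ and also a down-path of height $\tau$.
The \emph{truncated smoothing} is $S_\e^\tau G=T^\tau S_\e G$, and $S_\e^\tau(\phi)$ is the restriction of $S_\e(\phi)$.
\end{definition}

\subsection{Truncated interleaving distance}

The main theorem is the following \cite[Thm.~2.15]{CMO}.

\begin{restatable}{theorem}{Flow}
\label{thm:flow}
For every $m\in[0,1]$, the assignment $S^m\from\e\mapsto S_\e^{m\e}$ is a functor $([0,\infty),\leq)\to\End(\Reeb)$ and a categorical flow on $\Reeb$.
\end{restatable}

As in \cite{CMO}, Theorem~\ref{thm:pseudometric} then provides the metrics. This is our only use of that theorem.

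\begin{corollary}
For every $m\in[0,1]$, the interleaving distance $d_I^m$ of $S^m$ is an extended pseudometric.
\end{corollary}

\begin{restatable}{theorem}{Metrics}
\label{thm:metrics}
For all $0\leq m\leq m'<1$ and all Reeb graphs $G$ and $H$,
\[
d_I^m(G,H)\;\leq\; d_I^{m'}(G,H)\;\leq\;\frac{1-m}{1-m'}\,d_I^m(G,H).
\]
Neither constant can be improved.
\end{restatable}

These inequalities are proved in \cite[Thm.~2.17]{CMO} when $m'-m<1-m'$.
Other pairs are reached there through chains of intermediate slopes, and the optimal constants are left as a question.
The bound above can also be obtained by multiplying the constants along such a chain, but our proof treats all pairs at once.

\section{An equivalent definition of truncated smoothing}
\label{sec:equivalent}

\subsection{Coordinates}

We label a point of $S_\e G$ by a point of $G$ and a height: for $|f(x)-t|\leq\e$, put $[x,t]_\e=q(x,t-f(x))$.
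This point has height $t$ and depends continuously on $(x,t)$.
The level set of the thickening at height $t$ projects homeomorphically onto $f\inv[t-\e,t+\e]$, so
\begin{equation}
\label{eq:points}
[x,t]_\e=[y,t]_\e
\quad\Longleftrightarrow\quad
x\text{ and }y\text{ are joined over }[t-\e,t+\e]\text{ in }G.
\end{equation}

\begin{definition}
Let $P=\{(r,\e)\mid0\leq r\leq\e\}$, with coordinatewise addition and order.
For $a=(r,\e)\in P$, set
\[
F_aG=\bigl\{[x,t]_\e \;\big|\; |f(x)-t|\leq r\bigr\}\subseteq S_\e G.
\]
We write $[x,t]_a$ in place of $[x,t]_\e$ to indicate that the representative satisfies $|f(x)-t|\leq r$.
\end{definition}

The set $F_aG=q(G\times[-r,r])$ is compact and has finitely many components.
It is therefore a subgraph of $S_\e G$ after subdivision, and so is a Reeb graph.
The map $S_\e(\phi)$ restricts to $F_a(\phi)\from[x,t]_a\mapsto[\phi(x),t]_a$, which makes $F_a$ an endofunctor of $\Reeb$.
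Note that $F_{(\e,\e)}=S_\e$.

\subsection{Clamping paths}

Fix $a=(r,\e)\in P$ and an interval $I$, and let $c\from\R\to I$ send each number to the nearest point of $I$.
The \emph{clamping map}
\[
p\from f\inv(I^\e)\to S_\e G,\qquad p(x)=[x,c(f(x))]_\e,
\]
is continuous, and its values have heights in $I$.

\begin{lemma}
\label{lem:clamp}
If $x$ is joined over $I^\e$ to a point of $f\inv(I^r)$, then $p(x)\in F_aG$.
\end{lemma}

\begin{proof}
Follow such a path from $x$, and stop at its first point $w$ with $f(w)\in I^r$; possibly $w=x$.
Before $w$ the heights avoid $I$, and hence stay on one side of it.
So $c\circ f$ has a constant value $t$ on the stopped path, including at $w$ by continuity.
The heights on this path lie in $I^\e$ and have $t$ as their nearest point of $I$, so they lie in $[t-\e,t+\e]$.
Likewise $|f(w)-t|\leq r$.
By \eqref{eq:points}, $p(x)=[x,t]_\e=[w,t]_\e\in F_aG$.
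\end{proof}

This lets us extend \eqref{eq:points} from a single height to an interval of heights, without leaving $F_aG$.

\begin{lemma}
\label{lem:paths}
Let $s,s'\in I$.
Points $[x,s]_a$ and $[y,s']_a$ are joined over $I$ in $F_aG$ if and only if $x$ and $y$ are joined over $I^\e$ in $G$.
\end{lemma}

\begin{proof}
For each path component $C$ of $f\inv(I^\e)$, consider the set of all points $[z,t]_\e$ with $z\in C$ and $t\in I$.
These finitely many compact sets cover the part of $S_\e G$ with heights in $I$, and they are disjoint by \eqref{eq:points}.
A path over $I$ must stay in one of them, which proves the forward implication.

Conversely, let $\gamma$ join $x$ to $y$ over $I^\e$.
Since $f(x)\in I^r$, Lemma~\ref{lem:clamp} applies to every point of $\gamma$.
Thus $p\circ\gamma$ joins $p(x)$ to $p(y)$ over $I$ in $F_aG$.
Both $s$ and $c(f(x))$ lie in the interval $I\cap[f(x)-r,f(x)+r]$, so $t\mapsto[x,t]_a$ joins $[x,s]_a$ to $p(x)$ over $I$ in $F_aG$.
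In the same way $[y,s']_a$ is joined to $p(y)$.
\end{proof}

\subsection{Recovering truncation}

\begin{proposition}
\label{prop:equivalent}
For $0\leq\tau\leq\e$, we have $S_\e^\tau=F_{(\e-\tau,\e)}$.
\end{proposition}

\begin{proof}
Both sides act on morphisms by restricting $S_\e(\phi)$, so we need only compare objects.
Put $r=\e-\tau$.
If $|f(x)-t|\leq r$, then $s\mapsto[x,s]_\e$ is defined on $[t-\tau,t+\tau]$, and provides both monotone paths from $[x,t]_\e$.

Conversely, let $[x,t]_\e\in S_\e^\tau G$.
By the symmetry between up and down, assume $f(x)\leq t$.
Take $I=[t,\infty)$, so that $p(x)=[x,t]_\e$.
An up-path of height $\tau$ from this point ends at some $[y,t+\tau]_\e$, and $f(y)\geq t+\tau-\e=t-r$ means that $f(y)\in I^r$.
By Lemma~\ref{lem:paths} for the parameter $(\e,\e)$, the points $x$ and $y$ are joined over $I^\e$.
Lemma~\ref{lem:clamp} now gives $[x,t]_\e\in F_{(r,\e)}G$.
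\end{proof}

\section{Maps and their properties}
\label{sec:maps}

\begin{proposition}
\label{prop:maps}
For $a,b\in P$, the formulas
\begin{align*}
u&\from G\to F_{(0,0)}G, & x&\mapsto[x,f(x)]_{(0,0)},\\
\rho&\from F_aG\to F_bG\quad(\text{when }a\leq b), & [x,t]_a&\mapsto[x,t]_b,\\
\mu&\from F_bF_aG\to F_{a+b}G, & \bigl[[x,s]_a,t\bigr]_b&\mapsto[x,t]_{a+b}
\end{align*}
define morphisms that are natural in $G$. Moreover, $u$ and $\mu$ are isomorphisms.
\end{proposition}

\begin{proof}
Write $a=(r,\e)$ and $b=(r',\e')$.
The level sets of $G$ are finite, so $S_0$ collapses nothing and $u$ is a homeomorphism.
If $a\leq b$, then $\e\leq\e'$, so the inclusion of thickenings induces a continuous map $[x,t]_\e\mapsto[x,t]_{\e'}$.
It carries $F_aG$ into $F_bG$ because $r\leq r'$.

For $\mu$, consider the compact space
\[
Z=\bigl\{(x,s,t)\in G\times\R^2 \;\big|\; |f(x)-s|\leq r,\ |s-t|\leq r'\bigr\}
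\]
and the continuous maps $\alpha\from Z\to F_bF_aG$ and $\beta\from Z\to F_{a+b}G$ given by
\[
\alpha(x,s,t)=\bigl[[x,s]_a,t\bigr]_b,
\qquad
\beta(x,s,t)=[x,t]_{a+b}.
\]
The first is onto by definition.
The second is onto because $|f(x)-t|\leq r+r'$ allows a suitable $s$ between $f(x)$ and $t$.
The targets are Hausdorff, so both are quotient maps, and it suffices to show that they identify the same pairs of points.

Neither map identifies triples with different last coordinates.
So take $(x,s,t)$ and $(y,s',t)$ in $Z$, and let $I=[t-\e',t+\e']$, which contains $s$ and $s'$.
By \eqref{eq:points} for the graph $F_aG$, the map $\alpha$ identifies them exactly when $[x,s]_a$ and $[y,s']_a$ are joined over $I$ in $F_aG$.
By \eqref{eq:points} for the graph $G$, the map $\beta$ identifies them exactly when $x$ and $y$ are joined over $I^\e$ in $G$.
These conditions are equivalent by Lemma~\ref{lem:paths}, so $\mu$ is a well defined homeomorphism.

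Finally, all three formulas preserve height, and they commute with replacing $x$ by $\phi(x)$, which is naturality.
\end{proof}

\section{The categorical flow}
\label{sec:flow}

\Flow*

\begin{proof}
Let $v_m=(1-m,1)\in P$.
By Proposition~\ref{prop:equivalent}, $S_\e^{m\e}=F_{\e v_m}$.
The map $\e\mapsto\e v_m$ preserves order and sums, so Proposition~\ref{prop:maps} supplies the natural transformations $\rho$ and the natural isomorphisms $u$ and $\mu$.
By their formula, the maps $\rho$ compose and are identities when $a=b$, so $S^m$ is a functor.

The coherence conditions can be read off on representatives, where we omit subscripts.
The composites in (F1) are $[x,t]\mapsto[[x,t],t]\mapsto[x,t]$ and $[x,t]\mapsto[[x,f(x)],t]\mapsto[x,t]$.
Both composites in (F2) send $[[[x,s],s'],t]$ to $[x,t]$.
Both composites in (F3) send $[[x,s],t]$ to $[x,t]$.
\end{proof}

\begin{remark}
This is the flow of \cite{CMO}, with the same structure maps and hence the same distances.
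The transition maps there are also induced by inclusions of thickenings.
The additivity isomorphism there is induced by the inclusion $S_\e^\tau G\subseteq S_\e G$ followed by adding the two thickening coordinates, which is the formula for $\mu$.
The interleaving diagram there displays, besides \eqref{eq:interleaving}, the identity $\mu\circ\Phi_\e(\phi)\circ\rho\circ u=\rho\circ\phi$ and its analogue for $\psi$.
These always hold, since both sides keep the representative of $\phi(x)$.
\end{remark}

\section{Proof of strong equivalence of metrics}
\label{sec:metrics}

For $a\in P$, call $\phi\from G\to F_aH$ and $\psi\from H\to F_aG$ an \emph{$a$-interleaving} if they satisfy \eqref{eq:interleaving} with $F_a$ and $F_{2a}$ in place of $\Phi_\e$ and $\Phi_{2\e}$.
Thus $d_I^m(G,H)$ is the infimum of those $\e$ for which an $\e v_m$-interleaving exists.

\begin{lemma}
\label{lem:monotone}
If $(\phi,\psi)$ is an $a$-interleaving and $a\leq b$, then $(\rho\phi,\rho\psi)$ is a $b$-interleaving.
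\end{lemma}

\begin{proof}
Given $x\in G$, write $\phi(x)=[y,t]_a$ and $\psi(y)=[z,s]_a$, where $t$ and $s$ are the heights of $x$ and $y$.
The first equation of \eqref{eq:interleaving}, evaluated at $x$, reads $[z,t]_{2a}=[x,t]_{2a}$.
Applying $\rho$ gives $[z,t]_{2b}=[x,t]_{2b}$.
Since $\rho\phi(x)=[y,t]_b$ and $\rho\psi(y)=[z,s]_b$, this is the same equation for $(\rho\phi,\rho\psi)$.
The second equation is symmetric.
\end{proof}

\Metrics*

\begin{proof}
Let $k=(1-m)/(1-m')\geq1$.
Then
\[
v_{m'}=(1-m',1)\;\leq\; v_m=(1-m,1)\;\leq\; kv_{m'}=(1-m,k).
\]
By Lemma~\ref{lem:monotone}, an $\e v_{m'}$-interleaving yields an $\e v_m$-interleaving, and an $\e v_m$-interleaving yields a $k\e v_{m'}$-interleaving.
Taking infima proves both inequalities.

We show optimality by two examples; the first is the one used in \cite{CMO} to show that stability fails.
Let $a=(r,\e)$, and let $L_\ell$ be a single edge with heights $[-\ell,\ell]$, so that $F_aL_\ell\cong L_{\ell+r}$ by \eqref{eq:points}.
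An equation in \eqref{eq:interleaving} holds automatically if its target has at most one point at each height.
So $L_1$ and $L_2$ are $a$-interleaved exactly when there are morphisms $L_1\to L_{2+r}$ and $L_2\to L_{1+r}$, that is, when $r\geq1$.
Hence $d_I^m(L_1,L_2)=1/(1-m)$ for all $m<1$, and the second inequality is an equality.

Next, let $O$ consist of two parallel edges from a vertex at height $-1$ to a vertex at height $1$.
Every morphism $O\to F_aL_1$ identifies the two points of $O$ at height $0$.
An $a$-interleaving of $O$ and $L_1$ therefore forces these points to be joined over $[-2\e,2\e]$, so $\e\geq1/2$.
Conversely, if $\e\geq1/2$, then $F_{2a}O$ has at most one point at each height by \eqref{eq:points}.
The projection $O\to L_1$ and an inclusion $L_1\to O$, each followed by $\rho\circ u$, then form an $a$-interleaving.
Hence $d_I^m(O,L_1)=1/2$ for all $m$, and the first inequality is an equality.
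\end{proof}

\section{Conclusion and discussion}
\label{sec:conclusion}

The proof separates two roles that the parameter $\e$ plays in ordinary smoothing.
The radius $r=\e-\tau$ decides which pairs $(x,t)$ are present, while $\e$ decides which of them are identified.
Lemma~\ref{lem:paths} says that lowering $r$ never separates surviving points that were joined over an interval, and this is why both parameters add under composition.
The flows $S^m$ are the restrictions of the resulting action of $P$ to its rays.
For $m<1$ the ray eventually dominates every point of $P$, which accounts for strong equivalence.
The ray for $m=1$ lies on the boundary $r=0$ and does not.

We have treated the range $0\leq\tau\leq\e$, which is all that the flows and their metrics involve.
The structural analysis in \cite{CMO} also gives results outside this range, such as the preservation of connectivity for $\tau\leq2\e$, and we have not reproved those.
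It would be interesting to know whether clamping shortens them as well.

\begin{thebibliography}{9}

\bibitem{ACM}
R.~Alharbi, E.~W. Chambers, and E.~Munch.
Realizable piecewise linear paths of persistence diagrams with Reeb graphs.
arXiv:2107.04654.

\bibitem{BBF}
U.~Bauer, H.~B. Bjerkevik, and B.~Fluhr.
Tight quasi-universality of Reeb graph distances.
arXiv:2112.00720.

\bibitem{BCLM}
B.~Bollen, E.~Chambers, J.~A. Levine, and E.~Munch.
Reeb graph metrics from the ground up.
arXiv:2110.05631.

\bibitem{BdSS}
P.~Bubenik, V.~de~Silva, and J.~Scott.
Metrics for generalized persistence modules.
\emph{Foundations of Computational Mathematics} 15 (2015), 1501--1531.

\bibitem{CMO}
E.~W. Chambers, E.~Munch, and T.~Ophelders.
A family of metrics from the truncated smoothing of Reeb graphs.
In \emph{37th International Symposium on Computational Geometry (SoCG 2021)}, LIPIcs 189, 22:1--22:17.
Numbered references are to the full version, arXiv:2007.07795.

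\bibitem{dSMP}
V.~de~Silva, E.~Munch, and A.~Patel.
Categorified Reeb graphs.
\emph{Discrete \& Computational Geometry} 55 (2016), 854--906.

\bibitem{dSMS}
V.~de~Silva, E.~Munch, and A.~Stefanou.
Theory of interleavings on categories with a flow.
\emph{Theory and Applications of Categories} 33 (2018), 583--607.

\bibitem{MN}
P.~K. McFaddin and T.~Needham.
Interleaving distances, monoidal actions and 2-categories.
arXiv:2311.11936.

\bibitem{Reeb}
G.~Reeb.
Sur les points singuliers d'une forme de Pfaff compl\`etement int\'egrable ou d'une fonction num\'erique.
\emph{Comptes Rendus de l'Acad\'emie des Sciences, Paris} 222 (1946), 847--849.

\end{thebibliography}

\end{document}
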